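\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.45cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}{\textnormal{Ind}}
\newcommand{\cind}{\textnormal{c-ind}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\PGL}{\textnormal{PGL}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\step}[1]{\medskip\textit{Step #1.}}

\begin{document}

\title{A short construction of non-admissible irreducible mod $p$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

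\begin{abstract}
Let $F \neq \bbQ_p$ be a nonarchimedean local field of residual characteristic $p \geq 5$. We give a short, self-contained proof that every split connected reductive group over $F$, other than a torus, has a smooth, irreducible, non-admissible representation over every field of characteristic $p$. It follows that taking pro-$p$-Iwahori invariants is not an equivalence of categories. Both statements are due to Kozio\l{}, who assumes $p > 7$ when the residue field is $\bbF_p$. Our proof treats all fields and all root data at once, and does not use the known examples for $\GL_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of points of a split connected reductive group over a nonarchimedean local field $F$ of residual characteristic $p$, and let $k$ be a field of characteristic $p$. Fix a pro-$p$-Iwahori subgroup $I_1$ of $G$, with Hecke algebra $\cH = k[I_1\backslash G/I_1]$. On the category of smooth $k$-representations of $G$ that are generated by their $I_1$-fixed vectors, we have the functor
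\begin{equation}\label{functor}
\mathfrak{Rep}_k^{I_1}(G) \longrightarrow \mathfrak{Mod}\textnormal{-}\cH, \qquad \pi \longmapsto \pi^{I_1}.
\end{equation}

For $\GL_2(\bbQ_p)$ this is an equivalence, a result which goes back to Ollivier \cite{ollivier}. Kozio\l{} \cite{koziol} showed that it is not an equivalence if $G$ is not a torus and $F \neq \bbQ_p$, assuming $p > 3$, and $p > 7$ when the residue field is $\bbF_p$. The obstruction is the existence of an irreducible representation which is not admissible. The first such representations were found by Le \cite{le} and Ghate--Sheth \cite{GS}. Kozio\l{} starts from those of $\GL_2(F)$ built by Ghate--Le--Sheth \cite{GLS} for residue fields larger than $\bbF_p$, and by Le--Singh \cite{LS} for residue field $\bbF_p$ (see also Huang \cite{huang}). He proves that a suitable parabolic induction is irreducible by means of Herzig's theory of weights, and controls its central character type by type. He then passes from simply connected groups to general ones, and descends the coefficient field.

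In this note we construct irreducible non-admissible representations from scratch, for all $p \geq 5$, all $F \neq \bbQ_p$ and all $k$ (Theorem \ref{mainthm}), and recover the non-equivalence (Theorem \ref{hecke}). There are two simplifications. First, we never need to show that a given representation of $G$ is irreducible. It is enough to find infinitely many dimensions of vectors, fixed by one open subgroup, each of which generates the representation; any irreducible quotient is then non-admissible. This property passes easily from $\PGL_2(F)$ to $G$. Second, for $\PGL_2(F)$ we write down generators and relations, using one explicit function on $(\cO_F/\varpi^2)^2$. The same function serves in the unramified, ramified and equal characteristic cases, and no computation of socles, extension groups or injective envelopes is needed.

Several ideas come from earlier work. Letting two loops of weights act on an infinite multiplicity space is the method of \cite{le,GLS}. For residue field $\bbF_p$ and generic weights, the pattern \eqref{ladder} appears in \cite[\S 3]{LS}, and Lemma \ref{relations} is a form of the ``diamond'' of \cite[Prop.~2.1]{LS}, obtained there with Le Hung and Wu. Calculations with Teichm\"uller digits as in Lemma \ref{cocycle} are familiar from the study of universal supersingular modules (see \cite{hendel}). Lemma \ref{tree} is a variant of a standard argument on coefficient systems on the tree (see \cite{paskunas}). Inducing from a Levi subgroup of semisimple rank one follows \cite{GLS,koziol}, and contracting the open cell is a standard device (see \cite{vigneras:ps}). The deduction in Section \ref{sec:hecke} is Kozio\l{}'s.

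\section{Notation and preliminaries}

Throughout, $p \geq 5$ and $F \neq \bbQ_p$; the field $F$ may have characteristic $p$. Let $\cO_F$ be its ring of integers, $\varpi$ a uniformizer and $\bbF_q$ its residue field. We write $\overline{a}$ for reduction modulo $\varpi$ and $[\,\cdot\,]$ for the Teichm\"uller lift, and apply both to vectors coordinatewise. Put
$$\kappa := 1 \quad \textnormal{if } p \in \varpi^2\cO_F, \qquad\qquad \kappa := p \quad \textnormal{otherwise.}$$
In the second case $F$ is a proper unramified extension of $\bbQ_p$, so $q \geq p^2$. In both cases, therefore,
\begin{equation}\label{room}
4\kappa \leq q - 1.
\end{equation}

A smooth representation is \emph{non-admissible} if some open subgroup fixes an infinite-dimensional subspace. We call such a subspace a \emph{seed} if each of its nonzero vectors generates the whole representation.

\begin{lemma}\label{seed}
Let $\Gamma$ be a locally profinite group, $H \subset \Gamma$ an open subgroup of finite index, and $k'/k$ a finite extension. If some smooth $k'$-representation $V$ of $\Gamma$ has a seed, then $H$ has a smooth, irreducible, non-admissible representation over $k$.
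\end{lemma}

\begin{proof}
Write $k'[\Gamma] = \sum_{i = 1}^n k[H]c_i$, where each $c_i$ is a scalar multiple of an element of $\Gamma$, and let $E$ be a seed. For $0 \neq v \in E$ we have $V = \sum_i k[H]c_iv$. Thus $V$ is finitely generated over $k[H]$, and has an irreducible quotient $\phi: V \to \tau$. The same equality shows that $v \mapsto (\phi(c_iv))_i$ is injective on $E$. Some open subgroup $J \subset H$ fixes all the spaces $c_iE$ pointwise, so $E$ embeds in $(\tau^J)^n$.
\end{proof}

Let $\cG := \PGL_2(F)$. Let $K$ be the image of $\GL_2(\cO_F)$, let $I \subset K$ be the subgroup of matrices that are upper triangular modulo $\varpi$, and let $\Pi := \left(\begin{smallmatrix} 0 & 1 \\ \varpi & 0\end{smallmatrix}\right)$, so that $\Pi^2 = 1$ in $\cG$. Recall that $\cG/K$ is the vertex set of a tree. The $q+1$ neighbors of the base vertex $o$ form the $K$-orbit of $\Pi o$, whose stabilizer in $K$ is $I$. For a smooth $k$-representation $D$ of $K$, we have
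$$\cind_K^{\cG}(D) = k[\cG] \otimes_{k[K]} D = \bigoplus_{g \in \cG/K} gD,$$
and we picture the summand $gD$ as sitting at the vertex $go$. Let $S(D) := k[K]\Pi D$ be the sum of the summands at the neighbors of $o$.

\begin{lemma}\label{tree}
Let $R \subset S(D)$ be a $K$-subrepresentation, let $\psi: R \to D$ be $K$-equivariant, and put $L := \{f - \psi(f) : f \in R\}$. If $L \cap (D \oplus \Pi D)$ is stable under $\Pi$, then $D$ injects into $\cind_K^{\cG}(D)/k[\cG]L$.
\end{lemma}

\begin{proof}
For a vertex $s = go$, put $L_s := gL$. Its elements are supported on $s$ and the neighbors of $s$. Suppose $d \in D$ is a finite sum $\sum_s \ell_s$ with $\ell_s \in L_s$, and choose this expression to minimize $\sum_{\ell_s \neq 0} \textnormal{dist}(o,s)$.

Assume that $\ell_s \neq 0$ for some $s \neq o$. Take such an $s$ as far from $o$ as possible, and let $s'$ be its neighbor in the direction of $o$. At the other neighbors of $s$, both $d$ and all the other terms vanish. Hence $\ell_s$ is supported on $\{s,s'\}$. Choose $g$ with $go = s$ and $g\Pi o = s'$. Then $g^{-1}\ell_s \in L \cap (D \oplus \Pi D) \subset \Pi L$, so $\ell_s \in L_{s'}$. Absorbing $\ell_s$ into $\ell_{s'}$ contradicts minimality. Therefore $d = \ell_o \in L \cap D = 0$.
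\end{proof}

\section{Non-admissible representations}

We first construct a seed for $\cG$. Until Theorem \ref{mainthm}, we assume that $k$ contains $\bbF_q$.

Let $X$ be the set of row vectors $v = (v_1,v_2) \in \cO_F^2$ with $\overline{v} \neq 0$. We call the fibers of $X \to \bbP^1(\bbF_q)$ \emph{discs}. The group $K$ permutes the discs transitively, and $I$ is the stabilizer of $X_0 := \{v \in X : \overline{v}_1 = 0\}$. For $m \in \bbZ$, let $C_m$ be the space of locally constant functions $f: X \to k$ such that $f(tv) = \overline{t}^{\,2m}f(v)$ for all $t \in \cO_F^\times$. It is a smooth representation of $K$ via
$$(gf)(v) := (\overline{\det g})^{-m} f(vg),$$
and multiplication $C_m \otimes C_n \to C_{m+n}$ is equivariant. Let $x$ and $y$ be the functions $\overline{v}_1$ and $\overline{v}_2$. By a \emph{form} we mean a homogeneous polynomial in $x,y$ over $k$. A form of degree at most $q-1$ that vanishes on $q$ discs is the zero polynomial.

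Define $\delta \in C_1$ and $\Delta \in C_\kappa$ by
$$\delta(v) := \overline{\varpi^{-1}\det(v,[\overline{v}])}, \qquad \Delta := \delta^\kappa,$$
where $\det(v,w) = v_1w_2 - v_2w_1$.

\begin{lemma}\label{cocycle}
For every $g \in K$, the function $g\Delta - \Delta$ is a form of degree $2\kappa$.
\end{lemma}

\begin{proof}
Lift $g$ to $\GL_2(\cO_F)$, and let $\epsilon(v) \in \bbF_q^2$ be the reduction of $\varpi^{-1}([\overline{vg}] - [\overline{v}]g)$. Since $\det(vg,[\overline{v}]g) = \det(g)\det(v,[\overline{v}])$, we have
$$(g\delta - \delta)(v) = (\overline{\det g})^{-1}\det(\overline{vg},\epsilon(v)).$$
Raising to the power $\kappa$ is additive, so it suffices to show that the $\kappa$-th power of each coordinate of $\epsilon$ is a form of degree $\kappa$. If $a,c$ are the entries of a column of $g$, the corresponding coordinate is the reduction of $\varpi^{-1}([\overline{a}x + \overline{c}y] - a[x] - c[y])$. This differs by a linear form from $\gamma(\overline{a}x,\overline{c}y)$, where $\gamma(s,t)$ is the reduction of $\varpi^{-1}([s+t] - [s] - [t])$. Elements congruent modulo $\varpi$ have $p$-th powers congruent modulo $\varpi^2$, so $[s+t] \equiv ([s^{1/p}] + [t^{1/p}])^p \pmod{\varpi^2}$. Hence
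$$\gamma(s,t) = \overline{p/\varpi}\,\sum_{j = 1}^{p-1} \tfrac{1}{p}\tbinom{p}{j}\, s^{j/p}\,t^{(p-j)/p}.$$
If $\kappa = 1$ this vanishes, and if $\kappa = p$ its $p$-th power is a form of degree $p$ in $s,t$.
\end{proof}

For $i = 0,1,2$, consider the representations
$$\sigma_i^+ := k[K]\,x^{2i\kappa} \subset C_{i\kappa}, \qquad \sigma_i^- := k[K]\,x^{q-1-2i\kappa} \subset C_{-i\kappa}.$$
By \eqref{room}, each is a space of forms of some degree $r$ with $0 \leq r \leq q-1$. We arrange the six as follows; the labels on the arrows will be used in Lemma \ref{rankone}.
\begin{equation}\label{ladder}
\begin{array}{ccccc}
\sigma_2^+ & \xrightarrow{\ \ B\ \ } & \sigma_1^+ & \xrightarrow{\ \ 1\ \ } & \sigma_0^+ \\[3pt]
\big\updownarrow & & \big\updownarrow & & \big\updownarrow \\[3pt]
\sigma_2^- & \xleftarrow{\ \ 1\ \ } & \sigma_1^- & \xleftarrow{\ \ A\ \ } & \sigma_0^-
\end{array}
\end{equation}
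Let $\sigma = k[K]x^r \subset C_m$ be one of them, and write $x_\sigma := x^r$. We denote by $\sigma^*$ the other entry in its column, and by $\sigma'$ the target of the horizontal arrow leaving $\sigma$, with $\sigma' := 0$ if there is none. Thus $\sigma^* = k[K]x^{q-1-r} \subset C_{-m}$, and if $\sigma' \neq 0$ then $\sigma' = k[K]x^{r-2\kappa} \subset C_{m-\kappa}$.

\begin{lemma}\label{relations}
For each $\sigma$ in \eqref{ladder}, there are a $K$-subrepresentation $R_\sigma \subset S(\sigma)$ with $R_\sigma \cap \Pi\sigma = k\,\Pi x_\sigma$, and a $K$-equivariant surjection
$$(\theta_\sigma,\eta_\sigma): R_\sigma \longrightarrow \sigma^* \oplus \sigma'$$
which sends $\Pi x_\sigma$ to $(x_{\sigma^*},0)$.
\end{lemma}

\begin{proof}
\textit{Step 1.} We realize $S(\sigma)$ inside $C_m$. For $v \in X_0$ put $u(v) := \overline{v_1/\varpi}$, so that $\varpi^{-1}v\Pi$ reduces to $(y,u)$. For a form $Q \in \sigma$, send $\Pi Q$ to the function which equals $Q(\varpi^{-1}v\Pi) = Q(y,u)$ on $X_0$ and vanishes elsewhere. This map is $I$-equivariant, since $vg\Pi = v\Pi \cdot \Pi^{-1}g\Pi$. It is injective, since $(y,u)$ takes all the values $(1,\lambda)$ with $\lambda \in \bbF_q$. It therefore extends to a $K$-embedding $S(\sigma) \hookrightarrow C_m$, under which the $q+1$ summands of $S(\sigma)$ are supported on the $q+1$ discs. We regard this embedding as an inclusion.

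\step{2} We define $R_\sigma$. Let $C_m^0 \subset C_m$ consist of the functions that depend only on $\overline{v}$. It is spanned by the translates of $\Pi x^r = y^r 1_{X_0}$, so it lies in $S(\sigma)$. Put
$$R_\sigma := C_m^0 + \Delta\,\sigma' \subset C_m.$$
For $Q \in \sigma'$ and $g \in K$, Lemma \ref{cocycle} gives
\begin{equation}\label{leibniz}
g(\Delta Q) = \Delta \cdot gQ + (\textnormal{a form of degree } r),
\end{equation}
so $R_\sigma$ is $K$-stable. To see that $R_\sigma \subset S(\sigma)$, it is therefore enough to check that $\Delta Q\,1_{X_0} \in \Pi\sigma$ when $\sigma' \neq 0$. On $X_0$ we have $\delta = uy$, so $\Delta Q = Q(0,1)\,y^{r-\kappa}u^\kappa$ there, and we need $x^{r-\kappa}y^\kappa \in \sigma$. This follows from
$$\sum_{c \in \bbF_q^\times} c^{-\kappa}(x + cy)^r = -\tbinom{r}{\kappa}\,x^{r-\kappa}y^\kappa.$$
Indeed, $r$ is one of $2\kappa,\ 4\kappa,\ q-1,\ q-1-2\kappa$, so by Lucas's theorem $\binom{r}{\kappa} \equiv 2,\ 4,\ -1,\ -3 \pmod p$ respectively.

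\step{3} We compute $R_\sigma \cap \Pi\sigma$. On $X_0$ the function $\Delta = (uy)^\kappa$ is not a function of $\overline{v}$, and by Lemma \ref{cocycle} the same holds on every disc. So if $f + \Delta Q$ vanishes on a disc, with $f \in C_m^0$ and $Q \in \sigma'$, then $Q$ vanishes on that disc. In particular, if $f + \Delta Q$ vanishes outside $X_0$, then $Q = 0$. This shows that $f$ and $Q$ are determined by $f + \Delta Q$, and that $R_\sigma \cap \Pi\sigma = k\,\Pi x^r$.

\step{4} We define the surjection. For $f \in C_m^0$ and $w \in X$, put
$$\Theta(f)(w) := \sum_{\overline{v} \in \bbP^1(\bbF_q)} f(v)\det(\overline{w},\overline{v})^{q-1-r},$$
with the convention $0^0 = 1$. As $r \equiv 2m \pmod{q-1}$, the summands do not depend on the choice of representatives, and the substitution $v \mapsto vg$ shows that $\Theta: C_m^0 \to C_{-m}$ is $K$-equivariant. We have $\Theta(\Pi x^r) = x^{q-1-r}$, so the image of $\Theta$ is $\sigma^*$. Moreover $\Theta$ kills every form of degree $r$, because any form $Q$ of degree $q-1$ satisfies $Q(1,0) + \sum_{\lambda \in \bbF_q} Q(\lambda,1) = 0$. By \eqref{leibniz}, the surjection $f + \Delta Q \mapsto (\Theta(f),Q)$ is therefore $K$-equivariant.
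\end{proof}

\begin{lemma}\label{rankone}
The group $\cG$ has a smooth $k$-representation with a seed.
\end{lemma}

\begin{proof}
Let $W$ be a vector space with basis $e_0,e_1,e_2,\ldots$, and let $A,B$ be the two shifts: $Ae_n = e_{n+1}$, $Be_{n+1} = e_n$ and $Be_0 = 0$. A nonzero subspace stable under $A$ and $B$ contains $e_0$, and hence equals $W$. Let $c_\sigma \in \{1,A,B\}$ be the label of the horizontal arrow leaving $\sigma$ in \eqref{ladder}, with $c_\sigma := 0$ if there is none. Summing over the six entries of \eqref{ladder}, and letting $K$ act trivially on $W$, define
$$D := \bigoplus_\sigma \sigma \otimes W, \qquad R := \bigoplus_\sigma R_\sigma \otimes W \subset S(D),$$
and define $\psi: R \to D$ by
$$\psi(f \otimes w) := \theta_\sigma(f) \otimes w + \eta_\sigma(f) \otimes c_\sigma w \qquad (f \in R_\sigma,\ w \in W).$$
Let $L$ be as in Lemma \ref{tree}. By Lemma \ref{relations}, the space $L \cap (D \oplus \Pi D)$ is spanned by the elements $\Pi(x_\sigma \otimes w) - x_{\sigma^*} \otimes w$, which $\Pi$ permutes up to sign. Hence $D$ injects into $V := \cind_K^{\cG}(D)/k[\cG]L$.

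We claim that $x_{\sigma_1^+} \otimes W$ is a seed of $V$. It is fixed by the first congruence subgroup of $K$. Let $V'$ be the subrepresentation generated by one of its nonzero vectors. If $V'$ contains $\sigma \otimes w$, then it contains the image of $R_\sigma \otimes w$ in $V$, which is
$$\psi(R_\sigma \otimes w) = (\sigma^* \otimes w) \oplus (\sigma' \otimes c_\sigma w).$$
Thus the subspace $W_i := \{w \in W : \sigma_i^\pm \otimes w \subset V'\}$ does not depend on the sign, and the four horizontal arrows give
$$W_1 \subset W_0, \qquad AW_0 \subset W_1, \qquad W_1 \subset W_2, \qquad BW_2 \subset W_1.$$
So $W_1$ is stable under $A$ and $B$. As it is nonzero, we get $W_0 = W_1 = W_2 = W$. Hence $V'$ contains $D$, and $V' = V$.
\end{proof}

We now drop the assumption that $k$ contains $\bbF_q$.

\begin{thm}\label{mainthm}
Let $p \geq 5$ and $F \neq \bbQ_p$, let $k$ be any field of characteristic $p$, and let $\bG$ be a split connected reductive group over $F$ which is not a torus. Then $G = \bG(F)$ has a smooth, irreducible, non-admissible representation over $k$.
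\end{thm}

\begin{proof}
Choose a simple root $\alpha$, and let $\bM$ be the corresponding Levi subgroup, of semisimple rank one. Put $M := \bM(F)$, and let $MN$ and $P^- = MN^-$ be the associated pair of opposite parabolic subgroups of $G$. (If $\bM = \bG$, then $N = N^- = 1$.)

\step{1} We treat $M$. The adjoint group of $\bM$ is $\PGL_2$, so we have a continuous homomorphism $M \to \cG$ which kills the center of $M$. Its image $H$ contains the image of $\SL_2(F)$, which is the kernel of $\det: \cG \to F^\times/(F^\times)^2$. As $p$ is odd, $H$ is open and of finite index in $\cG$. Apply Lemma \ref{rankone} over a compositum $k'$ of $k$ and $\bbF_q$, then Lemma \ref{seed}, and inflate from $H$ to $M$. We obtain a smooth irreducible $k$-representation $\tau$ of $M$ on which the center acts trivially, and an open subgroup $J \subset M$ with $\dim \tau^J = \infty$.

\step{2} We find generators of a $G$-representation. Inflate $\tau$ to $P^-$. For $v \in \tau$ and a compact open subgroup $U \subset N$, let $f_{U,v} \in \Ind_{P^-}^G(\tau)$ be the function supported on $P^-U$ with $f_{U,v}(hn) = hv$ for $h \in P^-$ and $n \in U$. For $m \in M$ and an open subgroup $U' \subset U$, we have
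\begin{equation}\label{cell}
m f_{U,v} = f_{mUm^{-1},\,mv}, \qquad f_{U,v} = \sum_{n \in U'\backslash U} n^{-1}f_{U',v}.
\end{equation}
Let $V$ be the $G$-subrepresentation generated by all the $f_{U,v}$. We claim that any single $f_{U,v}$ with $v \neq 0$ generates $V$.

Let $V'$ be the subrepresentation it generates. Put $z := \lambda(\varpi)$, where the cocharacter $\lambda$ is orthogonal to $\alpha$ and positive on the other simple roots. Then $z$ is central in $M$, so it fixes $v$, and the groups $z^jUz^{-j}$ for $j \geq 0$ form a neighborhood basis of $1$ in $N$. By the first formula in \eqref{cell}, $V'$ contains every $f_{z^jUz^{-j},v}$. By the second, $v$ then lies in
$$\{v' \in \tau : f_{U',v'} \in V' \textnormal{ for every compact open subgroup } U' \subset N\}.$$
This subspace is $M$-stable by the first formula, so it is all of $\tau$. Hence $V' = V$.

\step{3} We exhibit a seed. Let $K'$ be a congruence subgroup of $G$ with Iwahori factorization $K' = (K' \cap N^-)(K' \cap M)(K' \cap N)$, small enough that $K' \cap M \subset J$, and put $U := K' \cap N$. For $v \in \tau^J$, the function $f_{U,v}$ is supported on $P^-K'$ and satisfies $f_{U,v}(hg) = hv$ for $h \in P^-$ and $g \in K'$. So it is fixed by $K'$. By Step 2, the space $\{f_{U,v} : v \in \tau^J\}$ is a seed of $V$. Lemma \ref{seed}, with $H = \Gamma = G$ and $k' = k$, finishes the proof.
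\end{proof}

\begin{rmk}
Taking $k = \overline{\bbF}_q$ gives \cite[Thm.~3.4]{koziol}, and general $k$ gives \cite[Cor.~3.5]{koziol}. Lemmas \ref{tree} and \ref{cocycle}--\ref{rankone} serve only to produce a seed for $\PGL_2(F)$. Any irreducible non-admissible representation of that group has one, so a reader willing to quote such a representation needs only Lemma \ref{seed} and the three steps above.
\end{rmk}

\section{A non-equivalence result}\label{sec:hecke}

Here we use one result from the literature, due to Vign\'eras \cite{vigneras:center}: the algebra $\cH$ is a finitely generated module over its center, and this center is a finitely generated $k$-algebra. By Nakayama's lemma, a simple $\cH$-module is then killed by a maximal ideal of the center. By the Nullstellensatz, it is finite-dimensional over $k$.

\begin{thm}\label{hecke}
Under the hypotheses of Theorem \ref{mainthm}, the functor \eqref{functor} is not an equivalence of categories.
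\end{thm}

\begin{proof}
Let $\pi$ be given by Theorem \ref{mainthm}, and choose an open normal subgroup $J \subset I_1$ with $\dim \pi^J = \infty$. As a module over the finite-dimensional local algebra $k[I_1/J]$, the space $\pi^J$ has socle $\pi^{I_1}$, and it embeds in the injective hull of that socle. So $\pi^{I_1}$ is infinite-dimensional. In particular it generates $\pi$, and it has a nonzero proper $\cH$-submodule $\mathfrak{m}$.

If \eqref{functor} were an equivalence, the inclusion $\mathfrak{m} \subset \pi^{I_1}$ would be induced by a nonzero morphism $\pi' \to \pi$ with $\pi'^{I_1} \cong \mathfrak{m}$. The kernel of this morphism has no nonzero $I_1$-fixed vectors, so it vanishes, $I_1$ being pro-$p$. Since $\pi$ is irreducible, the morphism is an isomorphism. Then $\mathfrak{m} = \pi^{I_1}$, a contradiction.
\end{proof}

In particular, for $p \geq 5$ the functor \eqref{functor} for $\GL_2(F)$ can be an equivalence only if $F = \bbQ_p$. This is the converse to Ollivier's theorem, obtained in \cite[\S 4]{koziol} for $p \geq 7$.

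\end{document}
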